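\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Casimir interaction between heavy impurities in one-dimensional quantum liquids beyond the $1/r^3$ law}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Two-phonon exchange in a one-dimensional quantum liquid induces a $1/r^3$ interaction between distant mobile impurities. We show that for heavy impurities and Luttinger parameter $K<3/2$ this law is only the tail of an interaction controlled by $2k_F$ backscattering and recoil. Within the low-energy theory we prove upper and lower bounds on the interaction at every separation and coupling strength. We obtain the full heavy-mass crossover, from $1/r$ to $1/r^3$ for $K<1$ and from $1/r^{4K-2}$ to $1/r^3$ for $1<K<3/2$. In the latter range, which includes the strongly repulsive Bose gas, static impurities never reach the $1/r^3$ law. Their smooth interaction is attractive and decays as $1/r^{4K-3}$.
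\end{abstract}

\maketitle

Bodies that perturb a gapless field shift its zero-point energy and therefore exert forces on one another \cite{Casimir}. If the bodies respond linearly, the Lifshitz formula gives the force in terms of their reflection amplitudes \cite{JR}.

An impurity atom in a one-dimensional (1d) quantum liquid of density $n$ is not a linear body. It can hand the momentum $2k_F=2\pi n$ to the liquid, and each such backscattering event shakes off an arbitrary number of phonons. The only energy threshold is the recoil energy $E_j=(2k_F)^2/2M_j$, which is small when the impurity mass $M_j$ is large ($\hbar=k_B=1$).

Schecter and Kamenev \cite{SK} showed that distant mobile impurities interact through the two-phonon potential
\begin{equation}
\label{eq:SK}
U_0(r)=-mc^2\,\frac{\Gamma_1\Gamma_2}{32\pi}\,\frac{\xi^3}{r^3}.
\end{equation}
Here $m$ is the mass of a host particle, $c$ the speed of sound, $\xi=1/mc$, and $\Gamma_j$ are impurity-phonon scattering amplitudes. They argued that for Luttinger parameter $K>1$ this result holds at all $r\gg\xi$ and for any mass, including static impurities. They left open the crossover for $M_j\gg m$ and $K<1$.

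We study $M_j\gg m$ with both backscattering and recoil retained. Recoil sets the length $\ell_j=c/E_j=(M_j/m)\,\xi/2K^2\gg\xi$. Our first result is a nonperturbative bound on the interaction $U$ between slow impurities,
\begin{gather}
\label{eq:bounds}
\mathcal L[R^{\rm p}]\;\le\;U(r)\;\le\;\mathcal L[R]\;<\;0,\\
\mathcal L[R]=T\sum_{\omega>0}\ln\left[1-R_1(\omega)R_2(\omega)e^{-2\omega r/c}\right].\nonumber
\end{gather}
The sum runs over bosonic Matsubara frequencies and becomes $\int_0^\infty d\omega/2\pi$ at $T=0$. The function $R_j$ is the exact \emph{elastic} phonon reflection amplitude of impurity $j$ at imaginary frequency. The function $R^{\rm p}_j=\omega/(\omega+\Omega_j)$, with $\Omega_j=E_j/\pi K=2nmc/M_j$, is that of an impenetrable piston of the same mass.

The second result is the complete crossover at $T=0$. For $M_j\to\infty$ at fixed $r/\ell_j$, and for any fixed barriers that partly reflect and partly transmit,
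\begin{equation}
\label{eq:crossover}
U(r)\simeq
\begin{cases}
\mathcal L[R^{\rm p}], & K<1,\\[2pt]
U_0(r)\,F_K(r/\ell_1,r/\ell_2), & 1<K<3/2.
\end{cases}
\end{equation}
The universal function $F_K$ is given in Eq.~(\ref{eq:F}). Both lines reduce to Eq.~(\ref{eq:SK}) for $r\gg\ell_j$. For $r\ll\ell_j$ they behave as $1/r$ and $1/r^{4K-2}$, respectively.

The third result concerns static impurities. For $K>1$ their interaction contains a known oscillating term $-\mathcal A(r)\cos(2k_Fr+\delta)$ with $\mathcal A\propto r^{1-2K}$ \cite{Recati,Fuchs,Wachter}. We find that for $1<K<3/2$ its smooth part, defined as the average over the phase $2k_Fr$, is asymptotically
\begin{gather}
\label{eq:static}
\bar U(r)\simeq-C_K\,\frac{r\mathcal A^2(r)}{c}\;\propto\;-\frac{1}{r^{4K-3}},\\
C_K\ge\frac{\pi(K-1)(4K-1)}{4K-3}>0.\nonumber
\end{gather}
The constant $C_K$ depends only on $K$. Equation~(\ref{eq:static}) decays more slowly than Eq.~(\ref{eq:SK}) and replaces it in this range of $K$.

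These results should be compared with two lines of earlier work. (a) Equation~(\ref{eq:SK}) has been extended to all distances \cite{Reichert} and to arbitrary impurity coupling \cite{PR} in the weakly interacting Bose gas, $K\gg1$. It has also been extended to mass defects in a harmonic chain \cite{Pavlov}. Expressions of the form $\mathcal L[R^{\rm p}]$ appear in Refs.~\cite{Pavlov,PR}. None of these treatments contains $2k_F$ backscattering. (b) References~\cite{Recati,Fuchs,Wachter} include backscattering but not recoil. They obtain the oscillating term and, for $K<1$, the interaction between perfect mirrors.

The regime $1<K<3/2$ escapes both approaches. Backscattering is irrelevant there \cite{KF}, and at frequency $\omega\gg E_j$ it reflects phonons with an amplitude $\propto\omega^{2K-2}$. The two-phonon vertex behind Eq.~(\ref{eq:SK}) is also irrelevant, with an amplitude $\propto\omega$. Backscattering therefore dominates up to $K=3/2$. It contributes to the exchange of many phonons at the same order as to the exchange of two, so the elastic amplitude, which controls the longest distances \cite{BPT}, no longer determines the force.

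We now set up the model and put $c=1$. The smooth density fluctuation is $\partial_x\vartheta/\pi$, and an impurity at $X_j$ couples to the density harmonic $\cos[2\vartheta(X_j)+2k_FX_j]$ \cite{Haldane,CNF}. Each impurity occupies a slow wave packet centered at $x_j$, wide compared with $1/k_F$ and narrow compared with $r$. The coupling changes its momentum in steps of $2k_F$. In the sector of zero quasimomentum, to which all our results for mobile impurities refer, $P_j=2k_FN_j$ with integer $N_j$. In terms of the conjugate angle $\alpha_j=2k_FX_j$,
\begin{equation}
\label{eq:H}
H=H_{\rm ph}+\sum_j\left\{E_jN_j^2-v_j\cos[2\vartheta(x_j)+\alpha_j]\right\},
\end{equation}
where $H_{\rm ph}$ is the quadratic Luttinger Hamiltonian and $v_j>0$. The phase $2k_Fr$ has been absorbed in the angles, so the interaction does not oscillate. We define $U$ as the free energy of Eq.~(\ref{eq:H}) relative to its value at infinite separation.

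The omitted terms are controlled by power counting. An impurity moves by $\sim1/k_F$ during a virtual recoil, so freezing the argument of $\vartheta$ causes relative errors of order $\xi/r$ and $\xi/\ell_j$. Higher density harmonics are less relevant than the one retained. Forward scattering is removed by a shift of $\vartheta$. Together with the bulk nonlinearity it leaves a local two-phonon vertex, whose amplitude stays finite as $M_j\to\infty$. In contrast, Eq.~(\ref{eq:H}) will give an amplitude $\Gamma_j$ that diverges with $M_j$ for $K<3/2$. In that range it contains the leading heavy-mass physics. For $K>3/2$ the local vertex cannot be dropped, and Eq.~(\ref{eq:SK}) remains the asymptotic smooth interaction even for static impurities.

The proof of Eq.~(\ref{eq:bounds}) has three steps, detailed in the Supplemental Material. (i) Integrating out the phonons gives a positive measure on the integer-valued histories $N_j(\tau)$, in which different impurities are coupled bilinearly. (ii) The generating function of a single impurity lies between two Gaussian ones. One has the exact covariance of $N_j$, and the other has the covariance of a piston. (iii) The impurities are replaced by these Gaussians one at a time. The argument holds for any $K$, $v_j$, $E_j$ and $T$, and it extends to any number of impurities.

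The upper bound says that all processes missing from the elastic Lifshitz formula, taken together, can only lower the energy. At $T=0$ and small frequency $R_j\simeq\Gamma_j\omega/2mc^2$, with
\begin{equation}
\label{eq:Gamma}
\Gamma_j=\frac{M_jc}{n}\left(1-\frac{M_j}{M_j^*}\right),
\end{equation}
where $M_j^*$ is the effective mass. Hence $\mathcal L[R]$ approaches Eq.~(\ref{eq:SK}) at large $r$. The lower bound gives a ceiling that does not depend on the coupling. At $T=0$,
\begin{equation}
\label{eq:ceiling}
|U(r)|\le\min\left\{\frac{\pi c}{24\,r},\;\frac{M_1M_2\,c}{32\pi m^2n^2r^3}\right\}.
\end{equation}
At $T>0$ both bounds decay as $e^{-4\pi Tr/c}$, so the thermal decay rate found in Ref.~\cite{SK} is exact for Eq.~(\ref{eq:H}).

For $K<1$ the two bounds meet in the heavy-mass limit. Here we use the result of Ref.~\cite{KF}: any barrier flows to perfect reflection below a mass-independent energy $T_K$, and tunneling through it has scaling dimension $1/K>1$. Recoil stops this flow only at $E_j\ll T_K$ \cite{CNF}. At the fixed point $2\vartheta(x_j)+\alpha_j$ is pinned, the impurity is a piston, and $R_j=R_j^{\rm p}$. Tunneling gives a relative correction of order $(E_j/T_K)^{1/K-1}$, which vanishes as $M_j\to\infty$, as do those of the other irrelevant operators. This yields the first line of Eq.~(\ref{eq:crossover}). It runs between the two expressions in Eq.~(\ref{eq:ceiling}), with $\Gamma_j=M_jc/n$. The crossover function of the harmonic chain \cite{Pavlov} thus applies to penetrable heavy impurities in any such liquid.

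For $K>1$ the flow is toward weak backscattering, whatever the bare barrier \cite{KF}. Let $\lambda_j$ be the low-energy amplitude of the cosine, normalized by $\langle e^{2i\vartheta(x,\tau)}e^{-2i\vartheta(0,0)}\rangle=(x^2+\tau^2)^{-K}$. Define
\begin{equation*}
b_K=\int_{-\infty}^{\infty}\!\frac{d\tau}{(1+\tau^2)^{K}},\qquad h_K=\int_0^\infty\! dt\,t^{2-2K}e^{-t},
\end{equation*}
so that $\mathcal A=\frac12b_K\lambda_1\lambda_2r^{1-2K}$. The leading interaction has one pair of opposite backscattering events on each impurity:
\begin{gather}
\label{eq:U4}
U=-\frac{\lambda_1^2\lambda_2^2}{16}\int da\,db\;\frac{e^{-E_1|a|-E_2|b|}}{|ab|^{2K}}\,J(a,b;r),\\
\label{eq:J}
J=\int du\,\left|\left[1+\frac{ab}{(u+ir)^2-\frac14(a+b)^2}\right]^K-1\right|^2 .
\end{gather}
Integrals without limits run over the real line. Equation~(\ref{eq:U4}) sums the exchange of any number of phonons and gives an attractive force at every $r$. Higher orders are governed by $\lambda_j^2E_j^{2K-2}$ and $\mathcal A/(E_1+E_2)$. Both vanish as $M_j\to\infty$ at fixed $r/\ell_j$, so Eq.~(\ref{eq:U4}) is asymptotically exact.

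At large $r$ it reproduces Eq.~(\ref{eq:SK}), with
\begin{equation}
\label{eq:Gamma4}
\Gamma_j=2\pi Km\,h_K\lambda_j^2E_j^{2K-3}\propto M_j^{3-2K}.
\end{equation}
The amplitude in Eq.~(\ref{eq:SK}) therefore has no static limit for $K<3/2$. Dividing Eq.~(\ref{eq:U4}) by $U_0$ removes all nonuniversal constants:
\begin{multline}
\label{eq:F}
F_K(y_1,y_2)=\frac{(y_1y_2)^{3-2K}}{2\pi K^2h_K^2}\\
\times\int da\,db\;\frac{e^{-y_1|a|-y_2|b|}}{|ab|^{2K}}\,J(a,b;1).
\end{multline}
At $K=1$, where the barriers must be assumed weak, this simplifies to
\begin{equation}
\label{eq:F1}
F_1(y_1,y_2)=\int_0^\infty\!\frac{2\,y_1^2y_2^2\,e^{-2q}\,dq}{(y_1^2+q^2)(y_2^2+q^2)}.
\end{equation}
For $r\ll\ell_j$, as long as $\mathcal A\ll E_1+E_2$, Eq.~(\ref{eq:U4}) becomes
\begin{equation}
\label{eq:short}
U\simeq-\frac{\mathcal A^2(r)}{2(E_1+E_2)}\propto-\frac{1}{r^{4K-2}}.
\end{equation}
This is the second-order energy of the relative motion in the oscillating potential. It exceeds the elastic Lifshitz energy $\mathcal L[R]$ by a factor of order $\ell_j/r$.

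For static impurities the angles $\alpha_j$ are frozen, and Eq.~(\ref{eq:short}) is absent. What remains at order $\lambda_1^2\lambda_2^2$ is Eq.~(\ref{eq:static}). Its exponent follows from scaling, but scaling does not show that its coefficient is nonzero. Indeed the coefficient vanishes at $K=1$. The lower bound on $C_K$, proved in the Supplemental Material, excludes such a cancellation for all $1<K<3/2$.

Near $K=1$ an independent fermionic calculation gives the smooth part for barriers of any strength. To first order in $K-1$,
\begin{multline}
\label{eq:Tonks}
\bar U=-\frac{(K-1)\,c}{4\pi r}\,\big[\mathrm{Li}_2(p_1p_2)\\
-(2-p_1-p_2)\ln(1-p_1p_2)\big],
\end{multline}
where $p_j$ are the reflection probabilities at the Fermi level and $|K-1|\ln k_Fr\ll1$. For $p_j\ll1$ one has $\mathcal A=c\sqrt{p_1p_2}/2\pi r$ \cite{Fuchs}, so Eq.~(\ref{eq:Tonks}) gives $C_K\simeq3\pi(K-1)$. The bound in Eq.~(\ref{eq:static}) is therefore sharp as $K\to1$. For $p_j\to1$, Eq.~(\ref{eq:Tonks}) agrees to this order with the phase average $\pi c(1-K)/24Kr$ for perfect mirrors \cite{Fuchs}.

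The strongly repulsive Lieb-Liniger gas is a natural setting for these effects. There $K\simeq1+4/\gamma$, with $\gamma$ the dimensionless coupling \cite{Cazalilla}. A pinned impurity with potential $G_j\delta(x-x_j)$ has $p_j=G_j^2/(G_j^2+c^2)$. As a first-order estimate, $\gamma=20$ and $p_j=1/2$ give $\bar U\approx-0.009\,c/r$. At $r=10\,\xi$ this is about ninety times Eq.~(\ref{eq:SK}) evaluated with $\Gamma_j=1$. A measurement would require $T\ll c/2\pi r$ and an average over the oscillating term, which is larger than the smooth one.

In summary, for $K<3/2$ the $1/r^3$ law between heavy impurities sets in only beyond the recoil length, and Eqs.~(\ref{eq:bounds})--(\ref{eq:static}) describe what replaces it. The inequalities (\ref{eq:bounds}) are exact for the Hamiltonian (\ref{eq:H}), and the bound on $C_K$ is exact for the integral that defines it. The reduction to Eq.~(\ref{eq:H}) and the neglect of higher orders rest on standard renormalization-group power counting. For $K=1$ at intermediate reflection, and for $K<1$ with $E_j\sim T_K$, we bound the interaction but do not evaluate it.

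\onecolumngrid
\section{{\Large Supplemental Material}}

We carry out steps (i)--(iii), derive the crossover function and its limits, and then treat static impurities. Throughout $c=1$.

\section{Calculation leading to Eq.~(\ref{eq:bounds}) of the main text}

(i) Divide imaginary time into an odd number $L$ of slices of length $\epsilon=1/LT$, which also serves as the ultraviolet cutoff. Write $(f,g)=\epsilon\sum_\tau f(\tau)g(\tau)$. Each slice contributes $e^{-\epsilon E_jN_j^2}$ and the matrix element
\begin{equation}
\langle N'|e^{\epsilon v\cos(2\vartheta+\alpha)}|N\rangle=I_{N'-N}(\epsilon v)\,e^{2i\vartheta(N'-N)},
\end{equation}
where $I_l$ is the modified Bessel function. The free propagator of $2\vartheta$ is $D(\omega,x)=2\pi Ke^{-|\omega x|}/|\omega|$ for $0<|\omega|<\pi/\epsilon$. The zero mode drops out because $N_j(\tau)$ is periodic. Averaging over $\vartheta$, as in the Coulomb-gas treatment of a particle in a periodic potential \cite{FZ}, gives
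\begin{equation}
\label{eq:Z}
e^{-U/T}=\Big\langle\exp\Big[-\sum_{i<j}(N_i,B_{ij}N_j)\Big]\Big\rangle,\qquad B_{ij}(\omega)=k(\omega)\,e^{-|\omega||x_i-x_j|}.
\end{equation}
Here $k(\omega)=2\pi K\hat\omega^2/|\omega|$, with $\hat\omega=(2/\epsilon)\sin(\omega\epsilon/2)$ and $k(0)=0$. The average is over independent histories $N_j\in\mathbb Z^L$ with probabilities
\begin{equation}
\label{eq:mu}
\mu_j(N)\propto e^{-(N,A_jN)/2}\prod_\tau I_{N(\tau+\epsilon)-N(\tau)}(\epsilon v_j),\qquad A_j(\omega)=2E_j+k(\omega)>0 .
\end{equation}
The measure $\mu_j$ describes impurity $j$ alone in the liquid. It is even in $N$ and has full support. Its covariance $\chi_j$ is diagonal in frequency and strictly positive.

(ii) We claim that for every real $f$,
\begin{equation}
\label{eq:lemma}
e^{(f,\chi_jf)/2}\;\le\;\big\langle e^{(f,N_j)}\big\rangle\;\le\;e^{(f,A_j^{-1}f)/2}.
\end{equation}
The ingredients are known. The right inequality is Gaussian domination \cite{FP}. The left one uses an identity of Regev and Stephens-Davidowitz \cite{RSD}. Their theory was applied to mixtures of Gaussian weights in Ref.~\cite{AHPS}.

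By the Hartman-Watson theorem \cite{HW}, for each $z>0$ there is a probability measure $\eta_z$ on $(0,\infty)$ such that $I_l(z)=I_0(z)\int e^{-l^2t/2}\eta_z(dt)$ for all integers $l$. Applying it to each factor in Eq.~(\ref{eq:mu}) shows that $\mu_j$ is a mixture of probability measures $\propto e^{-(N,A'N)/2}$ on $\mathbb Z^L$, each with $A'\ge A_j$. Fix one of them and set
\begin{equation}
Z(f)=\sum_{N\in\mathbb Z^L}e^{-(N,A'N)/2+(f,N)},\qquad \zeta(f)=Z(f)/Z(0).
\end{equation}
Poisson summation expresses $Z(f)\,e^{-(f,A'^{-1}f)/2}$ as a sum of cosines of linear functions of $f$, with positive coefficients. This sum is largest at $f=0$. Thus $\zeta(f)\le e^{(f,A'^{-1}f)/2}\le e^{(f,A_j^{-1}f)/2}$, and averaging over the mixture gives the right inequality.

For the left inequality, write $Z(f)Z(g)$ as a double sum over $N,N'$ and pass to $N\pm N'$. These two vectors range independently over a common parity class $\kappa\in\mathbb Z^L/2\mathbb Z^L$, so
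\begin{equation}
Z(f)Z(g)=\sum_\kappa\Theta_\kappa(f+g)\,\Theta_\kappa(f-g),\qquad\Theta_\kappa(f)=\sum_{N\in\kappa}e^{-(N,A'N)/4+(f,N)/2}.
\end{equation}
The Cauchy-Schwarz inequality gives
\begin{equation}
Z(f)^4=\Big[\sum_\kappa\Theta_\kappa(2f)\Theta_\kappa(0)\Big]^2\le\sum_\kappa\Theta_\kappa(2f)^2\sum_\kappa\Theta_\kappa(0)^2=Z(2f)\,Z(0)^3 .
\end{equation}
Hence $\ln\zeta(f)\ge4^l\ln\zeta(f/2^l)$ for every $l\ge1$. As $l\to\infty$ the right side tends to half the variance of $(f,N)$ in this component. Averaging over the mixture and applying Jensen's inequality completes the proof of Eq.~(\ref{eq:lemma}). In particular $\chi_j\le A_j^{-1}$.

(iii) With the other histories fixed, the exponent in Eq.~(\ref{eq:Z}) is linear in $N_1$. By Eq.~(\ref{eq:lemma}), replacing $N_1$ by a real Gaussian field of covariance $\chi_1$ can only lower the average. Replacing it by one of covariance $A_1^{-1}$ can only raise it. The exponent is still linear in $N_2$, so the step can be repeated for each impurity. The final Gaussian integral gives the free energy
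\begin{equation}
\label{eq:det}
T\sum_{\omega>0}\ln\det\Big[\delta_{ij}+(1-\delta_{ij})\sqrt{R_iR_j}\;e^{-\omega|x_i-x_j|}\Big].
\end{equation}
This is an upper bound on $U$ for $R_j=k\chi_j$, and a lower bound when $R_j$ is replaced by $k/A_j$. The Gaussian integral converges because the matrix is the sum of $\mathrm{diag}(1-R_j)>0$ and the positive semidefinite matrix $\sqrt{R_iR_j}\,e^{-\omega|x_i-x_j|}$.

For two impurities Eq.~(\ref{eq:det}) is $\mathcal L$. Since $k\le2\pi K\omega$, we have $k/A_j\le R_j^{\rm p}$, with equality as $\epsilon\to0$. This proves Eq.~(\ref{eq:bounds}) for every cutoff.

The first entry of Eq.~(\ref{eq:ceiling}) follows from $R_j^{\rm p}\le1$. The second follows from $-\ln(1-x)\le x/(1-x)$ and $R_1^{\rm p}R_2^{\rm p}/(1-R_1^{\rm p}R_2^{\rm p})\le\omega^2/\Omega_1\Omega_2$.

\subsection{Expressions for $R_j$ and $\Gamma_j$}

Place a single impurity at the origin and add a source for $\vartheta$ before averaging in step (i). The exact propagator is
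\begin{equation}
\langle2\vartheta(x)\,2\vartheta(x')\rangle_\omega=D(\omega,x-x')-D(\omega,x)\,\hat\omega^2\chi\,D(\omega,x')
=\frac{2\pi K}{|\omega|}\Big[e^{-|\omega||x-x'|}-k\chi\,e^{-|\omega|(|x|+|x'|)}\Big].
\end{equation}
This identifies $R=k\chi$ as the elastic reflection amplitude. If $2\vartheta+\alpha$ is pinned, the sum over integer histories becomes a Gaussian integral with kernel $A$. Then $\chi=A^{-1}$ and $R=R^{\rm p}$.

A quasimomentum $2k_F\nu$ changes the kinetic term to $E(N+\nu)^2$. To second order in $\nu$ the ground-state energy shifts by $[E-2E^2\chi(0)]\nu^2$, which by definition equals $E\nu^2M/M^*$. Therefore $R\simeq(1-M/M^*)\,\omega/\Omega$ at small $\omega$, which is Eq.~(\ref{eq:Gamma}). This agrees with the heavy-mass limit of the thermodynamic formula for $\Gamma$ in Ref.~\cite{SK}.

\section{Expression for $F_K$}

Expand the free energy of Eq.~(\ref{eq:H}) in the cosines at $T=0$. The free rotor has $\langle e^{i\alpha_j(\tau)}e^{-i\alpha_j(0)}\rangle=e^{-E_j|\tau|}$. It forces the charges $\pm$ of the exponentials to sum to zero on each impurity separately. A neutral pair carries the factor $\lambda_j^2/4$.

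Put the charges $\pm$ at times $u\pm a/2$ on impurity 1 and at times $\pm b/2$ on impurity 2. Define
\begin{equation}
s=\frac{a+b}{2},\quad t=\frac{a-b}{2},\quad w=u+ir,\quad P=\frac{1}{ab}=\frac{1}{s^2-t^2},\quad Q=\frac{1}{w^2-s^2},\quad\Xi=1+\frac QP=\frac{w^2-t^2}{w^2-s^2}.
\end{equation}
Like charges are at distances $|w\pm t|$, and unlike charges on different impurities are at distances $|w\pm s|$. The four-point function of the liquid is thus $|P\,\Xi|^{2K}=|P+Q|^{2K}$. Subtracting the disconnected part $|P|^{2K}$ gives Eq.~(\ref{eq:U4}) with $J=\int du\,(|\Xi|^{2K}-1)$.

For $\mathrm{Im}\,w>0$ the function $\Xi$ is analytic and avoids the nonpositive real axis. The principal branch of $\Xi^K-1$ is therefore analytic there, and it decays as $w^{-2}$. Closing the contour gives $\int du\,(\Xi^K-1)=0$, whence $J=\int du\,|\Xi^K-1|^2$. This is Eq.~(\ref{eq:J}).

By the same analyticity, $\Xi^K-1$ contains only Fourier components $e^{iqw}$ with $q>0$. Parseval's theorem gives $J=\int_0^\infty dq\,|\phi(q)|^2e^{-2qr}$, with $\phi$ independent of $r$. The force is therefore attractive at every $r$.

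\emph{Large distances.} We have
\begin{equation}
\label{eq:Q2}
|Q|\le\frac1{r^2},\qquad\int du\,|Q|^2=\frac{\pi}{2r(r^2+s^2)}=\frac{\pi^2}{r^2}\int\frac{dq}{2\pi}\,e^{-2|q|r+iq(a+b)}.
\end{equation}
Hence $r^3J\to\frac\pi2K^2a^2b^2$ as $r\to\infty$. For $K\ge1$, $|\Xi^K-1|\le\mathrm{const}\,(|abQ|+|abQ|^K)$, so $r^3J\le\mathrm{const}\;a^2b^2(1+|ab|^{2K-2})$ for $r\ge1$. Dominated convergence then applies to Eq.~(\ref{eq:U4}) for $K<3/2$ and gives
\begin{equation}
U\simeq-\frac{\pi K^2h_K^2}{8r^3}\,\lambda_1^2\lambda_2^2\,(E_1E_2)^{2K-3}.
\end{equation}
This proves Eq.~(\ref{eq:Gamma4}), and rescaling all times by $r$ gives Eq.~(\ref{eq:F}). At $K=1$ we have $J=a^2b^2\int du\,|Q|^2$ exactly, and the last form of Eq.~(\ref{eq:Q2}) yields Eq.~(\ref{eq:F1}).

As a check, a single neutral pair gives the elastic amplitude
\begin{equation}
\label{eq:Rweak}
R_j(\omega)=\frac{2\pi K\lambda_j^2}{\omega}\int_0^\infty da\;\frac{e^{-E_ja}\,(1-\cos\omega a)}{a^{2K}}.
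\end{equation}
Its slope at $\omega=0$ is $\Gamma_j/2m$, with $\Gamma_j$ as in Eq.~(\ref{eq:Gamma4}). For $\omega\gg E_j$ it scales as $\omega^{2K-2}$, so $\mathcal L[R]\propto r^{3-4K}$ for $r\ll\ell_j$.

\emph{Short distances.} Split the integrand of Eq.~(\ref{eq:F}) as
\begin{equation}
\label{eq:W}
|P|^{2K}J=\int du\,|Q|^{2K}+W,\qquad W(a,b;r)=\int du\,\Big[|P+Q|^{2K}-|P|^{2K}-|Q|^{2K}\Big].
\end{equation}
At $r=1$ the first term is a positive function of $a+b$ with integral $b_K^2$. Let $y_1,y_2\to0$ at fixed ratio. This term then contributes $b_K^2\int da\,e^{-(y_1+y_2)|a|}=2b_K^2/(y_1+y_2)$ to leading order. The function $W$ vanishes at $K=1$. For $1<K<3/2$ it is absolutely integrable in $a,b$, as shown below, so its contribution stays bounded. This gives Eq.~(\ref{eq:short}).

\section{Expression for $C_K$}

For static impurities, averaging over the phase $2k_Fr$ selects the terms that are neutral on each impurity. The lowest one is again of order $\lambda_1^2\lambda_2^2$. Opposite charges on different impurities now have a nonzero two-point function, so the cumulant contains the further subtraction $|Q|^{2K}$. Therefore
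\begin{equation}
\label{eq:CK}
\bar U=-\frac{\lambda_1^2\lambda_2^2}{16\,r^{4K-3}}\int da\,db\;W(a,b;1),\qquad C_K=\frac{1}{4b_K^2}\int da\,db\;W(a,b;1).
\end{equation}
The next order in $\lambda_j$ scales as $r^{5-6K}$. Replacing one or both pairs by the local two-phonon vertex gives $r^{-2K}$ or $r^{-3}$. For $1<K<3/2$ all of these decay faster than Eq.~(\ref{eq:CK}).

\subsection{Convergence}

Since $\int du\,Q=0$, we may subtract $2K|P|^{2K-2}P\,\mathrm{Re}\,Q$ from the integrand of $W$. By Taylor's theorem, the result is at most $\mathrm{const}\,|P|^{2K-2}|Q|^2$ in modulus for $|Q|\le|P|$, and at most $\mathrm{const}\,|P||Q|^{2K-1}$ for $|P|\le|Q|$. Both are bounded by $\mathrm{const}\,|P|^\sigma|Q|^{2K-\sigma}$ for any $\sigma\in[2K-2,1]$.

Because $K<3/2$, we can choose $\sigma$ with $\max(2K-2,\frac12)<\sigma<1$. Now $da\,db=2\,ds\,dt$, and $\int dt\,|P|^\sigma\propto|s|^{1-2\sigma}$ is integrable at $s=0$ and bounded at large $s$. The factor $\int du\,|Q|^{2K-\sigma}$ is the convolution of the bounded integrable function $(1+\tau^2)^{\sigma/2-K}$ with itself, evaluated at $2s$. It is thus bounded and integrable in $s$. Equation~(\ref{eq:CK}) therefore converges absolutely.

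\subsection{Lower bound}

Fix $s$ and $t$, and regard $W$ as a function of $r$. For a nonvanishing analytic function $f(w)$, the Laplacian $\nabla^2=\partial_u^2+\partial_r^2$ gives $\nabla^2|f|^{2K}=4K^2|f'|^2|f|^{2K-2}\ge0$. The functions $P+Q$ and $Q$ have the same derivative, and $\partial_u^2$ integrates to zero. Hence
\begin{equation}
\partial_r^2W=\int du\,\big(\nabla^2|Q|^{2K}\big)\big(|Y|^{2K-2}-1\big),\qquad Y=\frac{P+Q}{Q}=\frac{w^2-t^2}{s^2-t^2}.
\end{equation}
Both $W$ and $r\,\partial_rW$ vanish as $r\to\infty$, so $W|_{r=1}=\int_1^\infty dr\,(r-1)\,\partial_r^2W$. The inequality $e^x-1\ge x$ then gives
\begin{equation}
\label{eq:Wlow}
W(a,b;1)\ge(2K-2)\int_1^\infty dr\,(r-1)\int du\,\big(\nabla^2|Q|^{2K}\big)\ln|Y| .
\end{equation}

Integrate this over $t$ at fixed $s$. The order of integration may be exchanged, since $\int dt\,\big|\ln|Y|\big|\le\mathrm{const}\,(|w|+|s|)$ by scaling, while $\nabla^2|Q|^{2K}=O(|w|^{-4K-2})$. Only $Y$ depends on $t$, and
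\begin{equation}
\int dt\,\ln|Y|=\int dt\,\ln\left|\frac{t^2-w^2}{t^2-u^2}\right|+\int dt\,\ln\left|\frac{t^2-u^2}{t^2-s^2}\right|=2\pi r+0.
\end{equation}
The remaining integrand is nonnegative. In the variables $u\pm s$ one finds $2\int ds\,du\,|Q|^{2K}=b_K^2r^{2-4K}$. Therefore
\begin{equation}
\int da\,db\;W(a,b;1)\ge4\pi(K-1)\,b_K^2\int_1^\infty dr\,r(r-1)\,\partial_r^2\,r^{2-4K}=4\pi b_K^2\,\frac{(K-1)(4K-1)}{4K-3}.
\end{equation}
This is the bound in Eq.~(\ref{eq:static}).

\section{Calculation leading to Eq.~(\ref{eq:Tonks}) of the main text}

Near $K=1$ the liquid consists of right- and left-moving fermions $\psi_\pm$ with the weak interaction $g\int dx\,\rho_+\rho_-$, where $g=2\pi(1-K)$. We treat the barriers exactly and $g$ to first order, in the manner of Ref.~\cite{MYG}. Let $\varrho_j$ be the reflection amplitudes seen from the region between the barriers, so that $p_j=|\varrho_j|^2$. Set $z=\varrho_1\varrho_2e^{2ik_Fr}$, $p=p_1p_2$ and $\Lambda=-\ln(1-p)$.

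At $g=0$ the interaction is $\propto\mathrm{Re}\,\mathrm{Li}_2(z)/r$ \cite{Recati,Fuchs}. Its phase average vanishes for any barriers and any velocity, so renormalizing these parameters produces no smooth term. The smooth part comes from
\begin{equation}
\label{eq:HF}
g\int dx\,\Big[\langle\rho_+\rangle\langle\rho_-\rangle-|\Phi|^2\Big],\qquad\Phi=\langle\psi_-^\dagger\psi_+\rangle .
\end{equation}

Place the barriers at $0$ and $r$. Summing multiple reflections, the local density of states per unit wave number $q$ between them is
\begin{equation}
\frac1\pi\,\mathrm{Re}\,\frac{(1+\varrho_1e^{2iqx})(1+\varrho_2e^{2iq(r-x)})}{1-\varrho_1\varrho_2e^{2iqr}}.
\end{equation}
Expand the denominator, integrate up to $k_F$, and separate the slow and $e^{2ik_Fx}$ components. The ground state carries no current, so
\begin{equation}
\langle\rho_\pm\rangle=\frac{1}{2\pi r}\sum_{l\ge1}\frac{\mathrm{Im}\,z^l}{l},\qquad
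4\pi i\,\Phi=\sum_{l\ge0}\left[\frac{\varrho_1z^l}{x+lr}-\frac{(\varrho_2e^{2ik_Fr}z^l)^*}{r-x+lr}\right].
\end{equation}
At a distance $x$ outside barrier 1, the same summation gives $\langle\rho_\pm\rangle=0$ and
\begin{equation}
4\pi|\Phi|=\left|\frac{\varrho_1'}{x}+\mathsf t_1^2\varrho_2e^{2ik_Fr}\sum_{l\ge0}\frac{z^l}{x+(l+1)r}\right|,
\end{equation}
where $\varrho_1'$ is the outer reflection amplitude and $\mathsf t_1$ the transmission amplitude, $|\mathsf t_1|^2=1-p_1$. The region outside barrier 2 follows by exchanging the labels.

Within each expression the terms are distinct harmonics of $2k_Fr$, so the phase average of a square is a sum of squares. The first term of Eq.~(\ref{eq:HF}) averages to $g\,\mathrm{Li}_2(p)/8\pi^2r$. For the second, dropping $r$-independent constants,
\begin{equation}
16\pi^2r\int dx\,\overline{|\Phi|^2}=(p_1+p_2)\Big[-1+\sum_{l\ge1}\frac{p^l}{l(l+1)}\Big]+\big[(1-p_1)^2p_2+(1-p_2)^2p_1\big]\frac\Lambda p=-2(2-p_1-p_2)\Lambda .
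\end{equation}
The two terms come from the inner and outer regions, and we used $\sum_{l\ge1}p^l/l(l+1)=1-(1-p)\Lambda/p$. Thus $\bar U=g\,[\mathrm{Li}_2(p)+(2-p_1-p_2)\Lambda]/8\pi^2r$, which is Eq.~(\ref{eq:Tonks}).

\end{document}
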